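\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=408pt,textheight=658pt,heightrounded]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rn}{\R^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Mnn}{\mathbb{M}^{n\times n}_{sym}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\hn}{\mathcal{H}^{n-1}}
\newcommand{\Mb}{\mathcal{M}_b}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sxy}{^\xi_y}
\newcommand{\sm}{\setminus}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\wstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\mres}{\mathbin{\vrule height 1.4ex depth 0pt width 0.12ex
  \vrule height 0.12ex depth 0pt width 1.1ex}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
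\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Compactness and lower semicontinuity in $GSBD$: a short proof]
{A short proof of compactness and lower semicontinuity in $GSBD$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chambolle and Crismale on sequences in
$GSBD$ with bounded Griffith energy. Compactness is obtained by averaging
$\tanh(u\cdot z)\,z$ over the unit ball. All the properties of the limit are
then read from one chain rule inequality. Neither a Korn-type inequality nor
an earlier closure theorem is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the model of brittle fracture of Francfort and Marigo \cite{FM}, an elastic
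body occupying a bounded open set $\Omega\subset\Rn$ is at equilibrium when its
displacement $u$ minimises the \emph{Griffith energy}. In weak form, and with
unit toughness, this is
\[
\int_\Omega \mathbb{C}e(u):e(u)\dd x+\hn(J_u)\,,
\]
where $e(u)$ is the symmetrised gradient, $\mathbb{C}$ is the elasticity tensor,
and the jump set $J_u$ represents the crack. The energy gives no bound on $u$,
because a piece of the body which breaks off can be moved at no cost. Nor can one
truncate $u$ as in the scalar theory of Ambrosio \cite{Amb89}, because this
destroys the control on $e(u)$.

The first compactness theorems therefore assumed some bound on the
displacements. They are due to Bellettini, Coscia and Dal~Maso \cite{BCDM} in
$SBD$, and to Dal~Maso \cite{DM} in the larger space $GSBD$, which he introduced
for this problem. Friedrich and Solombrino \cite{FS} obtained minimisers without
such a bound in the plane. The general case was settled by Chambolle and
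Crismale \cite[Theorem~1.1]{CC} with the following result, of which we give a
new proof. Perimeters and reduced boundaries are relative to $\Omega$.

\begin{theorem}\label{thm:main}
Let $\phi\colon\R^+\to\R^+$ be non-decreasing, with $\phi(t)/t\to+\infty$ as
$t\to+\infty$. Assume that $u_h\in GSBD(\Omega)$ and
\begin{equation}\label{eq:bound}
\sup_{h\in\N}\Big(\int_\Omega\phi\big(|e(u_h)|\big)\dd x+\hn(J_{u_h})\Big)<+\infty\,.
\end{equation}
Then, after passing to a subsequence, the set
$A:=\{x\in\Omega\colon |u_h(x)|\to+\infty\}$ has finite perimeter, and there is
$u\in GSBD(\Omega)$, vanishing on $A$, such that
\begin{subequations}
\begin{gather}
u_h\to u\quad\Ln\text{-a.e.\ in }\Omega\sm A\,,\label{eq:ae}\\
e(u_h)\weak e(u)\quad\text{in }L^1(\Omega\sm A;\Mnn)\,,\label{eq:weak}\\
\hn(J_u\cup\partial^*A)\le\liminf_{h\to\infty}\hn(J_{u_h})\,.\label{eq:lsc}
\end{gather}
\end{subequations}
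\end{theorem}

In \cite{CC}, and in the refinement \cite{CC2}, convergence almost everywhere
comes from the Korn--Poincar\'e inequality of Chambolle, Conti and Francfort
\cite{CCF}. Almi and Tasso \cite{AT} showed that this inequality can be avoided.
They verify the Fr\'echet--Kolmogorov criterion for $\arctan(u_h\cdot e_i)$ by
comparing neighbouring directions, after an inductive construction of a basis
$(e_i)_i$ adapted to the sequence. Almi, Davoli, Kubin and Tasso \cite{ADKT}
extended this method to nonlocal energies, estimating the translations of
$\arctan(u_h(x)\cdot\xi)$ in both $x$ and $\xi$. These two papers are the closest
to the compactness part of our proof, and the idea of applying the
Fr\'echet--Kolmogorov criterion to truncations in varying directions is theirs.
The remaining assertions of the theorem are proved in \cite{CC} by the method of
\cite{BCDM}, that is, by studying the sequence on each line, along subsequences
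which depend on the line and on auxiliary parameters. For these assertions,
\cite{AT} refers to the existing arguments.

We simplify both parts. For compactness, we set $\tau:=\frac12\tanh$ and consider
\[
\Phi(u(x)):=\int_{B_1}\tau\big(u(x)\cdot z\big)\,z\dd z\,,\qquad
w_r(x):=\int_{B_1}\tau\big(u(x+rz)\cdot z\big)\,z\dd z\,.
\]
The two functions are $O(r)$ apart in $L^1_{\mathrm{loc}}$, because the energy
controls the derivative of $\tau(u\cdot z)$ in the direction $z$. The variation
of $w_r$ is $O(1/r)$ \emph{for every measurable $u$}, because $\tau$ is bounded
and monotone. So $(\Phi(u_h))_h$ is relatively compact in $L^1$. As $\Phi$ is a
radial homeomorphism of $\Rn$ onto a ball, this gives at once the set $A$ and the
limit $u$. No basis has to be selected, and there are no exceptional sets to
estimate. The mechanism is that of the velocity averaging lemmas of kinetic
theory \cite{GLPS}, with $z$ as the velocity (see \cite{JV} for proofs in
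physical space), although no result of that theory is needed.

For the other assertions, we adapt to $GSBD$ the chain rule approach to the $SBV$
closure theorem, due to Ambrosio \cite{Amb95} and to Alberti and Mantegazza
\cite{AM}. Proposition~\ref{prop:chain} expresses by a single distributional
inequality that $v\in GSBD(\Omega)$, that $e(v)$ is a given field, and that
$\hn\mres J_v$ is bounded by a given measure. This inequality passes to the
limit, also on $A$, and it then yields $u\in GSBD(\Omega)$, \eqref{eq:weak},
\eqref{eq:lsc} and the finiteness of the perimeter. Slicing is only ever applied
to one function at a time.

The whole proof consists of Proposition~\ref{prop:chain} and
Section~\ref{sec:proof}. Besides textbook material, it uses only Dal~Maso's
description of $e(v)$ and $J_v$ by slices (Theorem~\ref{thm:DM}), on which the
earlier proofs also rely. In Section~\ref{sec:min} we recover the existence of
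weak minimisers.

\section{Notation and preliminaries}\label{sec:prel}

Throughout, $\Omega\subset\Rn$ is open and bounded, and
$\Omega_r:=\{x\in\Omega\colon\operatorname{dist}(x,\partial\Omega)>r\}$. We write
$B_r$ for the open ball of centre $0$ and radius $r$, and $\omega_n:=\Ln(B_1)$,
with $\omega_0:=1$. The bounded Radon measures on $\Omega$ form the space
$\Mb(\Omega)$, and the positive ones form $\Mb^+(\Omega)$. For a distribution $T$
and $\mu\in\Mb^+(\Omega)$, the notation $|T|\le\mu$ means that $T\in\Mb(\Omega)$
and that its total variation is bounded by $\mu$ on Borel sets. Equivalently,
$|\langle T,\varphi\rangle|\le\int|\varphi|\dd\mu$ for all test functions
$\varphi$. We always choose Borel representatives of measurable functions.

Given $\xi\in\Sn$, let $\Pi^\xi:=\xi^\perp$. For $y\in\Pi^\xi$, a set $B$, a
scalar function $f$ and a vector field $v$, the slices are
\[
B\sxy:=\{t\in\R\colon y+t\xi\in B\}\,,\qquad f\sxy(t):=f(y+t\xi)\,,\qquad
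\widehat v\sxy(t):=v(y+t\xi)\cdot\xi\,.
\]
Integrals and null sets in $\Pi^\xi$ and in $\Sn$ refer to $\hn$.

\step{$BV$ functions.}
The facts in this paragraph can be found in \cite[Chapters~2 and~3]{AFP}. Let
$f,g\in L^1(\Omega)$. The derivative $\D_\xi f$ belongs to $\Mb(\Omega)$ if and
only if $f\sxy\in BV(\Omega\sxy)$ for a.e.\ $y$ and
$\int_{\Pi^\xi}|\D f\sxy|(\Omega\sxy)\dd y<+\infty$. In that case, for every
Borel set $B\subset\Omega$,
\begin{equation}\label{eq:slice}
|\D_\xi f-g\Ln|(B)=\int_{\Pi^\xi}\big|\D f\sxy-g\sxy\mathcal{L}^1\big|(B\sxy)\dd y\,.
\end{equation}
(This is usually stated for $g=0$. The general case follows by subtracting from
$f$ a primitive of $g$ in the direction $\xi$.) Moreover,
\begin{equation}\label{eq:transl}
\int_{\Omega_r}|f(x+s\xi)-f(x)|\dd x\le s\,|\D_\xi f|(\Omega)
\qquad\text{for }0<s\le r\,.
\end{equation}

If $f$ is $BV_{\mathrm{loc}}$ on an open subset of $\R$, we denote by
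$\widetilde\D f$ the diffuse (non-atomic) part of $\D f$, and by $\nabla f$ the
density of its absolutely continuous part. Thus $f$ is $SBV_{\mathrm{loc}}$
exactly when $\widetilde\D f=\nabla f\,\mathcal{L}^1$. For a Lipschitz function
$\theta\in C^1(\R)$ we have the chain rule
\begin{equation}\label{eq:1d}
\D\big(\theta(f)\big)=\theta'(f)\,\widetilde\D f
+\sum_{t\in J_f}\big(\theta(f(t^+))-\theta(f(t^-))\big)\,\delta_t\,,
\end{equation}
where $f$ is taken continuous outside its jump set $J_f$.

If $J$ is a countably $(\hn,n-1)$-rectifiable Borel set with normal $\nu$, and
$\psi\ge0$ is a Borel function, the area formula gives
\begin{equation}\label{eq:area}
\int_{\Pi^\xi}\sum_{t\in J\sxy}\psi(y+t\xi)\dd y=\int_J\psi\,|\nu\cdot\xi|\dd\hn\,.
\end{equation}
Finally, $A\subset\Omega$ has finite perimeter if $\chi_A\in BV(\Omega)$, and then
$\D\chi_A=\nu_A\,\hn\mres\partial^*A$ with $|\nu_A|=1$.

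\step{$GBD$ functions.}
The jump set $J_v$ of a measurable function $v\colon\Omega\to\Rn$ consists of the
points at which $v$ has two different approximate limits $v^+,v^-\in\Rn$ on the
two sides of a hyperplane, whose unit normal is denoted by $\nu_v$.

\begin{definition}[\cite{DM}]\label{def:GBD}
A measurable function $v\colon\Omega\to\Rn$ is in $GBD(\Omega)$ if there is
$\lambda_v\in\Mb^+(\Omega)$ such that
$|\D_\xi(\vartheta(v\cdot\xi))|\le\lambda_v$ for all $\xi\in\Sn$ and all
$\vartheta\in C^1(\R)$ with $|\vartheta|\le\frac12$ and $0\le\vartheta'\le1$. It
is in $GSBD(\Omega)$ if, in addition, for every $\xi\in\Sn$ we have
$\widehat v\sxy\in SBV_{\mathrm{loc}}(\Omega\sxy)$ for a.e.\ $y\in\Pi^\xi$.
\end{definition}

\begin{theorem}[{\cite[Theorems~3.5, 6.2, 8.1 and~9.1]{DM}}]\label{thm:DM}
Let $v\in GBD(\Omega)$. Then $J_v$ is countably $(\hn,n-1)$-rectifiable with
normal $\nu_v$, and $v$ has an approximate symmetric gradient
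$e(v)\in L^1(\Omega;\Mnn)$. For every $\xi\in\Sn$ and a.e.\ $y\in\Pi^\xi$:
\begin{itemize}
\item[(i)] $\widehat v\sxy\in BV_{\mathrm{loc}}(\Omega\sxy)$ and
$\nabla\widehat v\sxy=(e(v)\xi\cdot\xi)\sxy$ a.e.\ in $\Omega\sxy$;
\item[(ii)] $J_{\widehat v\sxy}\subset(J_v)\sxy$, and at each $t\in(J_v)\sxy$ the
one-sided limits of $\widehat v\sxy$ are $v^\pm(y+t\xi)\cdot\xi$, in some order.
\end{itemize}
\end{theorem}

\step{A chain rule criterion.}
We need a standard remark on suprema of measures.

\begin{lemma}\label{le:sup}
Let $\sigma,\mu$ be positive Borel measures, and let $f_i\ge0$, $i\in\N$, be Borel
functions with $f_i\,\sigma\le\mu$. Then $(\sup_i f_i)\,\sigma\le\mu$.
\end{lemma}

\begin{proof}
Splitting a Borel set according to which of $f_1,\dots,f_m$ is largest, we get
$(\max_{i\le m}f_i)\,\sigma\le\mu$. Now let $m\to\infty$.
\end{proof}

Let $\Theta$ be the set of all $\theta\in C^1(\R)$ with $0\le\theta\le1$ and
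$\theta'$ bounded. These functions need not be monotone, and their slope can be
arbitrarily large. The next statement is a $GSBD$ version of the criterion
of \cite{AM}.

\begin{proposition}\label{prop:chain}
Let $v\colon\Omega\to\Rn$ be measurable, $G\in L^1(\Omega;\Mnn)$ and
$\mu\in\Mb^+(\Omega)$. The following are equivalent:
\begin{itemize}
\item[(a)] $v\in GSBD(\Omega)$, $e(v)=G$ and $\hn\mres J_v\le\mu$;
\item[(b)] for all $\xi\in\Sn$ and $\theta\in\Theta$,
\begin{equation}\label{eq:crit}
\big|\D_\xi\big(\theta(v\cdot\xi)\big)-\theta'(v\cdot\xi)\,(G\xi\cdot\xi)\,\Ln\big|\le\mu\,.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Both conditions imply $v\in GBD(\Omega)$. For (b), take
$\theta=\vartheta+\frac12$ and $\lambda_v=|G|\Ln+\mu$ in
Definition~\ref{def:GBD}. So Theorem~\ref{thm:DM} applies, and we may set
\[
\sigma\sxy:=\big|\widetilde\D\widehat v\sxy-(G\xi\cdot\xi)\sxy\,\mathcal{L}^1\big|\,.
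\]
By (i), and since a symmetric matrix is determined by finitely many values of its
quadratic form,
\begin{equation}\label{eq:sigma}
v\in GSBD(\Omega)\text{ and }e(v)=G\quad\Longleftrightarrow\quad
\sigma\sxy=0\text{ for every $\xi$ and a.e.\ }y\,.
\end{equation}
Let $T$ be the distribution in \eqref{eq:crit}. We compute its variation on each
line by \eqref{eq:1d}, integrate by \eqref{eq:slice}, and rewrite the
contribution of the jumps by (ii) and \eqref{eq:area}. This gives, for Borel
sets $B\subset\Omega$,
\begin{equation}\label{eq:T}
|T|(B)=\int_{\Pi^\xi}\int_{B\sxy}\big|\theta'(\widehat v\sxy)\big|\dd\sigma\sxy\dd y
+\int_{J_v\cap B}\big|\theta(v^+\cdot\xi)-\theta(v^-\cdot\xi)\big|\,|\nu_v\cdot\xi|\dd\hn\,,
\end{equation}
where $T\in\Mb(\Omega)$ if and only if the right-hand side is finite for
$B=\Omega$.

If (a) holds, the first term in \eqref{eq:T} vanishes and the second is at most
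$\hn(J_v\cap B)\le\mu(B)$. This is (b).

Assume (b), and fix $\xi$. For $j\in\N$, the functions $\frac12(1+\sin js)$ and
$\frac12(1+\cos js)$ belong to $\Theta$, and the moduli of their derivatives add
up to at least $j/2$. Let $m_j(y)$ be the sum of the two corresponding inner
integrals in \eqref{eq:T}, with $B=\Omega$. Then
\[
\sigma\sxy(\Omega\sxy)\le\frac2j\,m_j(y)\,,\qquad
\int_{\Pi^\xi}m_j\dd y\le2\mu(\Omega)\,.
\]
As $j$ is arbitrary, $\sigma\sxy=0$ for a.e.\ $y$. By \eqref{eq:sigma},
$v\in GSBD(\Omega)$ and $e(v)=G$. Moreover, \eqref{eq:T} shows that
\[
\big|\theta(v^+\cdot\xi)-\theta(v^-\cdot\xi)\big|\,|\nu_v\cdot\xi|\;\hn\mres J_v\le\mu\,.
\]
Let $\xi$ range over a countable dense subset of $\Sn$, and $\theta$ over the
functions $\frac12(1+\sin(ps+q))$ with $p,q\in\mathbb{Q}$. The supremum of the
above densities is $1$ at each point of $J_v$. Indeed, we can choose $\xi$
arbitrarily close to $\nu_v$ with $v^+\cdot\xi\ne v^-\cdot\xi$, and then $\theta$
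with values arbitrarily close to $1$ and $0$ at these two numbers.
Lemma~\ref{le:sup} gives $\hn\mres J_v\le\mu$.
\end{proof}

\section{Proof of the compactness and lower semicontinuity theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\mu_h:=\hn\mres J_{u_h}$. By \eqref{eq:bound}, the sequence $(e(u_h))_h$ is
equi-integrable and
$M:=\sup_h\big(\|e(u_h)\|_{L^1}+\mu_h(\Omega)\big)<+\infty$. Passing to a
subsequence, we may assume that
\begin{equation}\label{eq:limits}
e(u_h)\weak E\quad\text{in }L^1(\Omega;\Mnn)\,,\qquad
\mu_h\wstar\mu\quad\text{in }\Mb(\Omega)\,.
\end{equation}
By Proposition~\ref{prop:chain}, for all $\xi\in\Sn$, $\theta\in\Theta$ and
$\varphi\in C^\infty_c(\Omega)$,
\begin{equation}\label{eq:chainh}
\Big|\int_\Omega\Big(\theta(u_h\cdot\xi)\,\partial_\xi\varphi
+\theta'(u_h\cdot\xi)\,(e(u_h)\xi\cdot\xi)\,\varphi\Big)\dd x\Big|
\le\int_\Omega|\varphi|\dd\mu_h\,.
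\end{equation}
The three steps below (compactness, closure and lower semicontinuity) all rest on
this inequality.

\step{Compactness.}
Let $\tau:=\frac12\tanh$ and, for $a,z\in\Rn$,
\[
k(a,z):=\tau(a\cdot z)\,z\,\chi_{B_1}(z)\,,\qquad\Phi(a):=\int_{\Rn}k(a,z)\dd z\,.
\]
By symmetry, $\Phi(0)=0$ and
\begin{equation}\label{eq:radial}
\Phi(a)=\gamma(|a|)\,\frac{a}{|a|}\quad\text{for }a\ne0\,,\qquad\text{where }
\gamma(s):=\int_{B_1}\tau(s|z_1|)\,|z_1|\dd z\,.
\end{equation}
The function $\gamma$ increases continuously and strictly from $0$ to a finite
limit $L$. Hence $\Phi$ is a homeomorphism of $\Rn$ onto $B_L$.

We claim that $(\Phi(u_h))_h$ is relatively compact in $L^1(\Omega;\Rn)$. Extend
$u_h$ by $0$ outside $\Omega$ and define, for $r>0$ and $x\in\Rn$,
\begin{equation}\label{eq:w}
w_{h,r}(x):=\int_{\Rn}k\big(u_h(x+rz),z\big)\dd z
=\frac1{r^n}\int_\Omega k\Big(u_h(y),\frac{y-x}{r}\Big)\dd y\,.
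\end{equation}

The first expression shows that $w_{h,r}$ is close to $\Phi(u_h)$. For
$0<|z|<1$, use \eqref{eq:chainh} with $\xi=z/|z|$ and
$\theta(s)=\frac12+\tau(|z|s)$. Since $|\theta'|\le1$, we get
\begin{equation}\label{eq:dir}
\big|\D_\xi\big(\tau(u_h\cdot z)\big)\big|(\Omega)\le M\,.
\end{equation}
By \eqref{eq:transl}, it follows that
$\int_{\Omega_r}|\tau(u_h(x+rz)\cdot z)-\tau(u_h(x)\cdot z)|\dd x\le Mr$. We
integrate over $z\in B_1$, and use $|k|\le\frac12$ on $\Omega\sm\Omega_r$, to
obtain
\begin{equation}\label{eq:close}
\|w_{h,r}-\Phi(u_h)\|_{L^1(\Omega)}\le\omega_n\big(Mr+\Ln(\Omega\sm\Omega_r)\big)\,.
\end{equation}

The second expression shows that $w_{h,r}$ is regular. On any line, the function
$z\mapsto\tau(a\cdot z)$ is monotone and bounded by $\frac12$, while
$z\mapsto z\chi_{B_1}(z)$ is bounded by $1$ and has variation at most $4$. So
$k(a,\cdot)$ has variation at most $3$ on every line, \emph{however large $a$
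is}, and it vanishes on the lines which miss $B_1$. Integrating over the lines
parallel to $b\in\Rn$, we get
$\|k(a,\cdot-b)-k(a,\cdot)\|_{L^1(\Rn)}\le3\,\omega_{n-1}|b|$ for every $a$. By
Fubini's theorem,
\begin{equation}\label{eq:regular}
\begin{split}
\|w_{h,r}(\cdot+b)-w_{h,r}\|_{L^1(\Rn)}
&\le\int_\Omega\big\|k\big(u_h(y),\cdot-\tfrac br\big)-k\big(u_h(y),\cdot\big)\big\|_{L^1(\Rn)}\dd y\\
&\le3\,\omega_{n-1}\,\Ln(\Omega)\,\frac{|b|}{r}\,.
\end{split}
\end{equation}

For fixed $r$, the functions $w_{h,r}$ are uniformly bounded and vanish outside
$\Omega+B_r$. By \eqref{eq:regular} and the Fr\'echet--Kolmogorov criterion, they
form a relatively compact subset of $L^1$. The right-hand side of
\eqref{eq:close} does not depend on $h$ and tends to $0$ with $r$. Hence
$(\Phi(u_h))_h$ is totally bounded, as claimed.

We extract one last subsequence, so that $\Phi(u_h)\to w$ a.e.\ in $\Omega$, with
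$|w|\le L$. By \eqref{eq:radial}, at a point of convergence there are two cases:
\begin{itemize}
\item $|w|<L$, and then $u_h\to\Phi^{-1}(w)$;
\item $|w|=L$, and then $|u_h|\to+\infty$ and $u_h/|u_h|\to w/L$.
\end{itemize}
Thus $A=\{|w|=L\}$ up to a null set. Setting $u:=\Phi^{-1}(w)$ on
$\{|w|<L\}\sm A$ and $u:=0$ elsewhere, we obtain \eqref{eq:ae}. By Fubini's
theorem, for a.e.\ $\xi\in\Sn$ we have $w\cdot\xi\ne0$ a.e.\ in $A$, and
therefore
\begin{equation}\label{eq:generic}
|u_h\cdot\xi|\to+\infty\quad\text{a.e.\ in }A\,.
\end{equation}

\step{Closure.}
We show that, for all $\xi\in\Sn$, $\theta\in\Theta$, $c\in[0,1]$ and
$\varphi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:key}
\Big|\int_{\Omega\sm A}\Big(\theta(u\cdot\xi)\,\partial_\xi\varphi
+\theta'(u\cdot\xi)\,(E\xi\cdot\xi)\,\varphi\Big)\dd x
+c\int_A\partial_\xi\varphi\dd x\Big|\le\int_\Omega|\varphi|\dd\mu\,.
\end{equation}
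The left-hand side is continuous in $\xi$ by dominated convergence, so we may
assume \eqref{eq:generic}.

Suppose first that $\theta=c$ outside a compact set. Then $\theta(u_h\cdot\xi)$
and $\theta'(u_h\cdot\xi)$ are uniformly bounded and converge a.e. Their limits
are $\theta(u\cdot\xi)$ and $\theta'(u\cdot\xi)$ in $\Omega\sm A$, and $c$ and $0$
in $A$. By Egorov's theorem and equi-integrability, the product of such a
sequence with a weakly convergent sequence in $L^1$ converges weakly to the
product of the limits. So \eqref{eq:key} follows from \eqref{eq:chainh} and
\eqref{eq:limits}.

For a general $\theta$, take $\zeta\in C^1_c(\R;[0,1])$ with $\zeta=1$ on
$[-1,1]$, and apply the previous case to
\[
\theta_R(s):=c+\zeta(s/R)\,\big(\theta(s)-c\big)\,,\qquad R\ge1\,.
\]
These functions belong to $\Theta$, coincide with $\theta$ on $[-R,R]$, and have
uniformly bounded derivatives. Letting $R\to+\infty$ proves \eqref{eq:key}.

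Now choose $c=\theta(0)$. Since $u=0$ on $A$, inequality \eqref{eq:key} is
exactly \eqref{eq:crit} for $v=u$ and $G=E\chi_{\Omega\sm A}$. By
Proposition~\ref{prop:chain},
\begin{equation}\label{eq:u}
u\in GSBD(\Omega)\,,\qquad e(u)=E\chi_{\Omega\sm A}\,,\qquad\hn\mres J_u\le\mu\,.
\end{equation}
In particular, \eqref{eq:weak} holds.

\step{Lower semicontinuity.}
Choose $\theta=0$ and $c=1$ in \eqref{eq:key}. This gives
$|\D_\xi\chi_A|\le\mu$ for every $\xi\in\Sn$. Hence $A$ has finite perimeter and
$|\nu_A\cdot\xi|\,\hn\mres\partial^*A\le\mu$. Lemma~\ref{le:sup}, applied to a
countable dense set of directions, yields $\hn\mres\partial^*A\le\mu$. Together
with \eqref{eq:u} and \eqref{eq:limits}, this gives
\[
\hn(J_u\cup\partial^*A)\le\mu(J_u)+\mu(\partial^*A\sm J_u)\le\mu(\Omega)
\le\liminf_{h\to\infty}\hn(J_{u_h})\,,
\]
which is \eqref{eq:lsc}.
\end{proof}

\begin{remark}
The compactness step uses the hypothesis only through \eqref{eq:dir}. By
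Definition~\ref{def:GBD}, this holds for any sequence in $GBD(\Omega)$ with
$\lambda_{u_h}(\Omega)\le M$. The step therefore also proves the pointwise
convergence asserted in \cite[Theorem~1.1]{AT} for such sequences.
\end{remark}

\section{Existence of minimisers for the Griffith energy}\label{sec:min}

We close with the application for which Theorem~\ref{thm:main} was devised
\cite[Section~4]{CC}. The local bound in \eqref{eq:u} lets us treat an initial
crack directly, without approximating it by compact sets.

Let $W\colon\Mnn\to[0,+\infty)$ be convex, with $W(0)=0$ and
$W\ge\phi(|\cdot|)$ for some $\phi$ as in Theorem~\ref{thm:main}. Let
$K_0\subset\Omega$ be a Borel set with $\hn(K_0)<+\infty$, and set
\[
\mathcal{G}(v):=\int_\Omega W(e(v))\dd x+\hn(J_v\sm K_0)\,.
\]
We prescribe the displacement on a measurable set $U\subset\Omega$. As in
\cite{CC}, this covers Dirichlet conditions: one enlarges the body across the
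Dirichlet boundary and takes as $U$ the part which has been added.

\begin{theorem}
Let $u_0\in GSBD(\Omega)$ with $\mathcal{G}(u_0)<+\infty$. Then $\mathcal{G}$
attains its minimum on $\{v\in GSBD(\Omega)\colon v=u_0\text{ a.e.\ in }U\}$.
\end{theorem}

\begin{proof}
A minimising sequence $(u_h)_h$ satisfies \eqref{eq:bound}. We pass to the
subsequence of Section~\ref{sec:proof}, and let $A$, $u$, $\mu$ be as there.
Since $u_h=u_0$ in $U$, the set $A\cap U$ is negligible and $u=u_0$ a.e.\ in $U$.
As $e(u)=0$ in $A$, convexity and \eqref{eq:weak} give
\[
\int_\Omega W(e(u))\dd x\le\liminf_{h\to\infty}\int_\Omega W(e(u_h))\dd x\,.
\]
We may also assume that $\hn\mres(J_{u_h}\cup K_0)\wstar\mu'$. Then
$\mu'\ge\hn\mres K_0$, and $\mu'\ge\mu\ge\hn\mres J_u$ by \eqref{eq:u}. Hence
\[
\hn(J_u\cup K_0)\le\mu'(\Omega)\le\liminf_{h\to\infty}\hn(J_{u_h}\cup K_0)\,.
\]
Subtracting $\hn(K_0)$ and adding the bulk terms, we obtain
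$\mathcal{G}(u)\le\lim_h\mathcal{G}(u_h)$.
\end{proof}

\end{document}
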